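\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A linear problem for the quantization\\ of Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Kashaev's theorem on the Hamiltonian description
and the quantization of Teichm\"uller spaces of punctured surfaces. The
coordinates, classical or quantum, are read as coefficients of a linear system
whose solutions survive a change of triangulation. This gives all relations of
the mapping class group at once: on the phase space, on its quantum algebra,
in Hilbert space, and at roots of unity. Neither a presentation of the groupoid
of triangulations nor a pentagon identity is used.
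\end{abstract}

\section*{Introduction}

Kashaev (1998) obtained the Teichm\"uller space of a punctured surface by
Hamiltonian reduction from a phase space with one canonical pair for each
triangle of an ideal triangulation. His theorem says further that mapping
classes act on this phase space by rational symplectic maps, and that after
quantization they act projectively by products of quantum dilogarithms. The
proofs were left to the reader. The main difficulty is to show that every closed
chain of changes of triangulation acts trivially.

The usual argument has three parts (see Teschner 2007). One finds a presentation
of the groupoid of decorated triangulations (Kim 2016), starting from the
theorem that the complex of triangulations is simply connected. One checks its
relations in the quantum algebra (Guo, Liu 2009). Finally one checks them for
unitary operators, which requires the operator pentagon identity (Woronowicz
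2000; Faddeev, Kashaev, Volkov 2001; Goncharov 2007). For roots of unity see
(Ishibashi 2025). Another route, developed for cluster varieties, deduces the
operator relations from the algebraic ones by means of the quantum Laurent
phenomenon and a density theorem in a Schwartz space (Fock, Goncharov 2009).

The aim here is to replace these steps by one observation. Attach to each
triangle the equation $v_b=t_2v_a+t_1v_c$, where $t_1,t_2$ are its coordinates.
A change of triangulation only rewrites the equations, and the solutions
determine the coefficients. Hence a closed chain changes nothing. In Hilbert
space the same reasoning applies to square integrable solutions. The results
quoted without proof are Penner's description of the decorated Teichm\"uller
space, the fact that triangulations are connected by flips, and the elementary
properties of Faddeev's integral as a function of one variable.

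The local idea is not new. Doliwa and Sergeev (2014) obtain pentagon maps over
skew fields by rewriting three-term linear relations, and Sergeev (2023) derives
the algebraic pentagon relation for Weyl pairs from such an auxiliary linear
problem. Twisted local systems over skew fields give non-commutative coordinates
on surfaces (Goncharov, Kontsevich 2021; see also Berenstein, Retakh 2018).
Gaussian test functions, their algebraic dual, and the use of continuity in
$\hbar$ are taken from (Goncharov 2007). The symmetry
$\hbar\leftrightarrow\pi^2/\hbar$ is due to Faddeev (1995). I have not found
elsewhere the twist by $-q^{-1}$, which lets one linear system serve all closed
chains of Kashaev's moves, or the use of its square integrable solutions to
prove the operator relations.

Sect.~\ref{section1} introduces the linear problem and proves the classical
statements. Sect.~\ref{section2} proves the quantum ones. Three points of the
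original formulation are made precise along the way: a factor $2$ in a Poisson
bracket, the domains of unbounded operators, and the poles of the
representation at a root of unity.

\section{The phase space}\label{section1}

\subsection{Notation}

Let $\Sigma$ be a connected closed oriented surface with a finite non-empty set
$V$ of punctures removed, and assume $\chi(\Sigma)<0$. Its mapping class group
is $M_\Sigma$. Write $\R_+$ for the multiplicative group of positive numbers,
and $P\R_+^V$ for the group of positive functions on $V$ modulo constants.

\begin{definition}
A {\rm decorated ideal triangulation (d.i.t.)} $\tau$ is an isotopy class of
ideal triangulations of $\Sigma$ with one corner marked in every triangle.
Self-folded triangles are allowed.
\end{definition}

The sets of triangles and arcs of $\tau$ are $\dot\tau$ and $E(\tau)$. The
corners of a triangle $t$ are numbered $0_t,1_t,2_t$ clockwise from the marked
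one, and $k^t$ is the side opposite to $k_t$. The notation $t=(a,b,c)$ lists the
corners in this order. There are two kinds of \emph{moves}:
\begin{itemize}
\item a \emph{rotation} replaces $t=(a,b,c)$ by $t'=(b,c,a)$;
\item a \emph{flip} replaces distinct triangles $x=(a,b,c)$ and $y=(a,c,d)$,
glued along $ac$, by $x'=(a,b,d)$ and $y'=(b,c,d)$.
\end{itemize}
A \emph{chain} is a finite sequence of moves. Any two ideal triangulations are
connected by exchanges of diagonals (Penner 1987; Hatcher 1991), and rotations
put the marks anywhere. So there is a chain from any d.i.t.\ to any other;
inverse moves are not needed.

Let $\mathfrak G$ be the groupoid whose objects are the d.i.t., with exactly one
arrow $\tau'\cdot\tau$ from $\tau$ to $\tau'$. Each construction below assigns
an object $X(\tau)$ to a d.i.t.\ and a morphism to a move. A mapping class $m$
relabels triangles and so gives an isomorphism $m\colon X(\tau)\to X(m\tau)$.
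The formulae for the moves refer only to corners, so they commute with
relabelling.

\begin{lemma}\label{formal}
Suppose every closed chain gives the identity morphism. Then $X$ extends
uniquely to a functor on $\mathfrak G$, and $m\mapsto X(\tau\cdot m\tau)\circ m$
is a homomorphism from $M_\Sigma$ to the natural automorphisms of $X$. The same
holds for contravariant $X$, with $X(m\tau\cdot\tau)\circ m$.
\end{lemma}

\begin{proof}
A fixed chain from $\tau'$ to $\tau$ gives an inverse to every chain from $\tau$
to $\tau'$, so all the latter give the same morphism. Naturality and the group
law follow from $m\circ X(\tau'\cdot\tau)=X(m\tau'\cdot m\tau)\circ m$.
\end{proof}

\subsection{The linear problem}

Let $K$ be a unital complex algebra and $q$ a non-zero complex number. A
\emph{Weyl pair} is a pair $\mathbf t=(t_1,t_2)$ of invertible elements of $K$
with $t_1t_2=q^2t_2t_1$. A \emph{Weyl family} on $\tau$ consists of mutually
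commuting Weyl pairs, one for each triangle. Kashaev's transformations of such
a family are
\begin{equation}\label{rot}
\mathbf t'=(qt_1^{-1}t_2,\ t_1^{-1})
\end{equation}
for a rotation, and
\begin{equation}\label{flip}
\mathbf x'=(x_1y_1,\ D),\quad
\mathbf y'=(y_1x_2D^{-1},\ y_2D^{-1}),\qquad D:=x_2+x_1y_2,
\end{equation}
for a flip, provided $D$ is invertible. The other pairs do not change.

It is convenient to factor the flip. Put $w:=x_2^{-1}x_1y_2$. Then
\begin{equation}\label{pairs}
(w,\ x_2),\qquad (y_1x_2,\ y_2)
\end{equation}
are commuting Weyl pairs, and $x_k,y_k$ are monomials in them. In particular
$x_1y_1=q^{-2}wy_2^{-1}(y_1x_2)$. Formula (\ref{flip}) is obtained from the
commuting Weyl pairs
\begin{equation}\label{monomial}
(x_1y_1,\ x_2),\qquad (y_1,\ y_2x_2^{-1})
\end{equation}
by the substitution
\begin{equation}\label{theta}
x_2\mapsto x_2(1+w)=D,\qquad w,\ y_1x_2,\ y_2\ \text{fixed}.
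\end{equation}
This substitution preserves the relations among the elements (\ref{pairs}). So a
flip takes Weyl families to Weyl families, and a rotation clearly does too.

Fix a complete hyperbolic metric of finite area on $\Sigma$. Identify the circle
at infinity of the universal cover with $\R/\mathbb Z$, running clockwise, and
let $\Pi\subset\R$ be the preimage of the set of parabolic fixed points. This
set does not depend on a triangulation. Every d.i.t.\ lifts to a geodesic
tessellation of the hyperbolic plane with vertex set $\Pi/\mathbb Z$.

\begin{definition}
A {\rm lift} of $t\in\dot\tau$ is a triple $(a,b,c)$ in $\Pi$, with
$a<b<c<a+1$, which projects to the corners $0,1,2$ of a triangle lying over $t$.
The {\rm linear problem} of a Weyl family is the system
\begin{equation}\label{linear}
v_{p+1}=-q^{-1}v_p,\qquad v_b=t_2v_a+t_1v_c,
\end{equation}
where $p$ runs over $\Pi$ and $(a,b,c)$ over all lifts of all $t\in\dot\tau$.
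The unknowns $v_p$ lie in a left $K$-module.
\end{definition}

\begin{lemma}\label{exist}
Given one lift $(a,b,c)$, there is a solution with arbitrarily prescribed $v_a$
and $v_c$.
\end{lemma}

\begin{proof}
The first equation of (\ref{linear}) leaves one unknown for each vertex of the
tessellation, and one equation for each of its triangles. That equation can be
solved for any of its three unknowns, since $t_1,t_2$ are invertible. The dual
graph of the tessellation is a tree. Starting with the given triangle, adjoin
the others in order of their distance from it. Each brings exactly one new
vertex and one new equation.
\end{proof}

\begin{lemma}\label{persist}
A solution of the linear problem remains a solution after a move, if the
coefficients are transformed by (\ref{rot}) or (\ref{flip}).
\end{lemma}

\begin{proof}
For a rotation, the lifts of $t'$ are the triples $(b,c,a+1)$, where $(a,b,c)$
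is a lift of $t$, and
\[
v_c=t_1^{-1}v_b-t_1^{-1}t_2v_a=t_2'v_b+t_1'v_{a+1}.
\]
For a flip, the lifts of $x,y$ come in pairs $(a,b,c)$, $(a,c,d)$ with
$a<b<c<d<a+1$. The lifts of $x',y'$ are the corresponding triples $(a,b,d)$,
$(b,c,d)$. Eliminating either $v_c$ or $v_a$ from
\[
v_b=x_2v_a+x_1v_c,\qquad v_c=y_2v_a+y_1v_d
\]
gives, whether or not $D$ is invertible,
\begin{equation}\label{elim}
Dv_a=v_b-x_1y_1v_d,\qquad Dv_c=y_2v_b+y_1x_2v_d.
\end{equation}
As $D$ commutes with $y_2$ and $y_1x_2$, these are the equations of $x'$ and
$y'$.
\end{proof}

\begin{proposition}\label{closed}
If a Weyl family is transformed along a closed chain, all the elements $D$
encountered being invertible, then it returns to itself.
\end{proposition}

\begin{proof}
Let $\tilde{\mathbf t}$ be the final pair of a triangle $t$, and $(a,b,c)$ a
lift of $t$. By Lemma~\ref{persist}, every solution of the initial problem in
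the module $K$ satisfies $t_2v_a+t_1v_c=\tilde t_2v_a+\tilde t_1v_c$. By
Lemma~\ref{exist} one may take $(v_a,v_c)=(1,0)$ or $(0,1)$.
\end{proof}

\subsection{The decorated Teichm\"uller space}

Let $\mathcal T_\Sigma$ be the Teichm\"uller space of complete hyperbolic
metrics of finite area, and $\omega_{WP}$ its Weil--Petersson form. A point of
the decorated space $\tilde{\mathcal T}_\Sigma$ includes in addition a horocycle
at each puncture. The $\lambda$-length of an arc is $\sqrt2e^{\delta/2}$, where
$\delta$ is the signed length of its geodesic between the horocycles. The
following is the geometric input, here as in Kashaev's paper.

\begin{theorem}[Penner 1987, 1992]\label{penner}
The $\lambda$-lengths identify $\tilde{\mathcal T}_\Sigma$ with
$\R_+^{E(\tau)}$, compatibly with relabelling by $M_\Sigma$. The space
$\mathcal T_\Sigma$ is the quotient by the action
$\lambda_{ab}\mapsto f(a)f(b)\lambda_{ab}$ of $f\in\R_+^V$. Under a flip,
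\[
\lambda_{ac}\lambda_{bd}=\lambda_{ab}\lambda_{cd}+\lambda_{bc}\lambda_{ad}.
\]
With $\ell^t_k:=\ln\lambda(k^t)$, the pull-back of $\omega_{WP}/2$ is
\[
\alpha_\tau=\sum_{t\in\dot\tau}\bigl(d\ell^t_0\wedge d\ell^t_1
+d\ell^t_1\wedge d\ell^t_2+d\ell^t_2\wedge d\ell^t_0\bigr).
\]
\end{theorem}

\subsection{Teichm\"uller space as a reduced phase space}

The phase space is $S(\tau):=(\R_+^2)^{\dot\tau}$, with coordinates $t_1,t_2$
and symplectic form
\[
\beta_\tau:=\sum_{t\in\dot\tau}d\ln t_1\wedge d\ln t_2.
\]
The Poisson bracket is $\{\ln t_1,\ln t_2\}=1$, and a function $H$ generates
the vector field $\{H,\cdot\}$. An element $f\in P\R_+^V$ acts by
\begin{equation}\label{action}
(t_1,t_2)\mapsto\bigl(t_1f(1_t)/f(2_t),\ t_2f(1_t)/f(0_t)\bigr).
\end{equation}
This action is free, because $\Sigma$ is connected. In logarithmic coordinates
it consists of translations along a subspace, so $S(\tau)$ is a principal
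bundle. Formulae (\ref{rot}), (\ref{flip}) at $q=1$ assign a map
$S(\tau)\to S(\tau')$ to each move.

\begin{proposition}\label{classical}
These maps extend uniquely to a functor on $\mathfrak G$. Its morphisms are
rational, symplectic and $P\R_+^V$-equivariant, and $M_\Sigma$ acts on it by
natural automorphisms.
\end{proposition}

\begin{proof}
Since $D>0$, Proposition~\ref{closed} and Lemma~\ref{formal} apply. The monomial
changes (\ref{rot}), (\ref{pairs}), (\ref{monomial}) preserve $\beta_\tau$, and
(\ref{theta}) preserves $d\ln w\wedge d\ln x_2$. Under (\ref{action}) both terms
of $D$ are multiplied by $f(b)/f(a)$, and equivariance is then read off from
(\ref{rot}) and (\ref{flip}).
\end{proof}

For an oriented loop $\gamma$, let $n^t_k$ be the number of its entries into $t$
through the side $k^t$ minus the number of its exits through that side. The
surface retracts onto the dual graph of $\tau$. Hence $H_1(\Sigma,\R)$ is
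identified with the space of real families $(n^t_k)$ such that
\begin{itemize}
\item[(a)] $n^t_0+n^t_1+n^t_2=0$ for every triangle;
\item[(b)] the two sides glued along each arc carry opposite numbers.
\end{itemize}
Define the momentum mapping $\mu_\tau\colon S(\tau)\to H^1(\Sigma,\R)$ and the
homomorphism $\mathfrak f\colon\R_+^{E(\tau)}\to S(\tau)$ by
\[
\langle\mu_\tau,\gamma\rangle:=\sum_t(n^t_2\ln t_1+n^t_0\ln t_2),\qquad
\mathfrak f^*(\mathbf t):=
\left(\frac{\lambda(2^t)}{\lambda(1^t)},\frac{\lambda(0^t)}{\lambda(1^t)}\right).
\]
The next two propositions are linear algebra on the dual graph; compare
(Teschner 2007; Guo, Liu 2009).

\begin{proposition}\label{exact}
The map $\mathfrak f$ commutes with the moves and with the actions of $M_\Sigma$
and $\R_+^V$. It satisfies $\mathfrak f^*\beta_\tau=\alpha_\tau$, and the
sequence
\[
1\to\R_+\to\R_+^{E(\tau)}\xrightarrow{\ \mathfrak f\ }S(\tau)
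\xrightarrow{\ \mu_\tau\ }H^1(\Sigma,\R)\to0,
\]
in which $\R_+$ is included as the constants, is exact.
\end{proposition}

\begin{proof}
Theorem~\ref{penner} gives $\mathfrak f^*D=\lambda_{bd}/\lambda_{ad}$. So
(\ref{flip}) pulls back to
\[
(\lambda_{ab}/\lambda_{ad},\ \lambda_{bd}/\lambda_{ad}),\qquad
(\lambda_{bc}/\lambda_{bd},\ \lambda_{cd}/\lambda_{bd}),
\]
as required. Compatibility with rotations, relabelling and $\R_+^V$ is
immediate, and compatibility with $M_\Sigma$ follows. Expanding
$d(\ell^t_2-\ell^t_1)\wedge d(\ell^t_0-\ell^t_1)$ gives the summand of
$\alpha_\tau$.

The kernel of $\mathfrak f$ consists of constants, since $\Sigma$ is connected.
Regard $S(\tau)$ as a vector space by taking logarithms. The formula for
$\mu_\tau$ identifies its dual with the families satisfying (a). The pull-back
of such a family by $\mathfrak f$ is $\sum n^t_k\ell^t_k$, which vanishes
identically exactly when (b) holds. Thus $H_1(\Sigma,\R)$ is the annihilator of
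the image of $\mathfrak f$, and $\mu_\tau$ is the transpose of its inclusion in
the dual of $S(\tau)$. So $\mu_\tau$ is onto, and its kernel is that image.
\end{proof}

Let $\gamma_v$ be a small counterclockwise loop around $v\in V$, and put
$\gamma_f:=\sum_v\gamma_v\ln f(v)$. The sign of the intersection index
$\gamma\circ\gamma'$ is fixed by regarding the cyclic order $0_t,1_t,2_t$ as
positive.

\begin{proposition}\label{moment}
The flow of $\langle\mu_\tau,\gamma_f\rangle$ at time one is (\ref{action}), and
\[
\{\langle\mu_\tau,\gamma\rangle,\langle\mu_\tau,\gamma'\rangle\}
=2\,\gamma\circ\gamma'.
\]
\end{proposition}

\begin{proof}
A loop $\gamma_v$ passing the corner $k_t$ enters through $(k+1)^t$ and leaves
through $(k+2)^t$, indices being taken modulo $3$. So $\gamma_f$ has
$n^t_2=\ln(f(1_t)/f(0_t))$ and $n^t_0=\ln(f(2_t)/f(1_t))$. The flow moves
$(\ln t_1,\ln t_2)$ with constant velocity $(-n^t_0,n^t_2)$, which gives
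(\ref{action}).

The bracket equals $\sum_t(n_2n'_0-n_0n'_2)$, with the superscript $t$ omitted.
The numbers $n_k$, placed on the sides oriented along the boundary of $t$, form
a cocycle Poincar\'e dual to $\gamma$ on the closed surface. Represent it by the
one-form $\eta$ which has these integrals along the sides and is constant in
affine coordinates on each triangle. Then
$\int_t\eta\wedge\eta'=(n_2n'_0-n_0n'_2)/2$, and these integrals add up to
$\gamma\circ\gamma'$.
\end{proof}

The factor $2$ is not displayed in (Kashaev 1998). It is present with the
normalization of the bracket used here, as in (Garoufalidis, Yu 2026), and it
does not affect the reduction. Theorem~\ref{penner} and
Propositions~\ref{exact},~\ref{moment} give
\begin{equation}\label{reduction}
\mu_\tau^{-1}(0)/P\R_+^V\simeq\R_+^{E(\tau)}/\R_+^V\simeq\mathcal T_\Sigma.
\end{equation}
These identifications are $M_\Sigma$-equivariant, and the reduced form is
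$\omega_{WP}/2$.

\section{Quantization}\label{section2}

Let $\hbar>0$ and $q=e^{i\hbar}$. The universal Weyl family on $\tau$ generates
an algebra of skew Laurent polynomials. Denote its skew field of fractions by
$A(\tau)$.

\begin{proposition}\label{algebra}
Formulae (\ref{rot}), (\ref{flip}) define isomorphisms $A(\tau')\to A(\tau)$.
They extend uniquely to a contravariant functor on $\mathfrak G$, on which
$M_\Sigma$ acts by natural automorphisms.
\end{proposition}

\begin{proof}
The invertible monomial changes (\ref{rot}) and (\ref{monomial}) define
isomorphisms. Let $K_0$ be the skew subfield generated by $w$, $y_1x_2$, $y_2$
and the pairs of the other triangles. Then $A(\tau)$ is the field of fractions
of a skew polynomial ring in $x_2$ over $K_0$. Since $1+w$ is non-zero and
central in $K_0$, substitution (\ref{theta}) is an automorphism.

Along a chain starting at $\tau$, the images in $K=A(\tau)$ of the successive
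generators are transformed by (\ref{rot}) and (\ref{flip}). Now apply
Proposition~\ref{closed} and Lemma~\ref{formal}.
\end{proof}

\subsection{Representations}

\subsubsection{Non-compact representation}

On $B(\tau):=L^2(\R^{\dot\tau})$, with variables $\xi_t$, put
\[
Q_t:=\xi_t,\quad P_t:=-2i\hbar\,\partial/\partial\xi_t,\qquad
t_1=e^{Q_t},\quad t_2=e^{P_t}.
\]
Below, $L$ and $L_j$ stand for real linear combinations of the $Q_t$ and $P_t$,
regarded as self-adjoint operators.

Let $\G\subset B(\tau)$ be the dense subspace spanned by the Gaussians, that is,
the square integrable exponentials of complex quadratic polynomials. For
$\zeta\in\mathbb C$, the operator $e^{\zeta L}$ acts on a Gaussian by a complex
shift and multiplication by an exponential. So it preserves $\G$, and the usual
Weyl multiplication rule holds there. Let $\G^*\supset B(\tau)$ be the space of
all antilinear functionals on $\G$, and set
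$(e^{\zeta L}u)(g):=u(e^{\bar\zeta L}g)$. Both $\G$ and $\G^*$ are then modules
over the algebra of skew Laurent polynomials.

The space $\G$ is a core for $e^L$. Indeed, let $u$ be orthogonal to
$(1+e^L)\G$, and let $g\in\G$. Then $u$ is orthogonal to $(1+e^L)e^{isL}g$ for
all real $s$. By uniqueness of the Fourier transform, the spectral measure of
$L$ between $u$ and $g$ vanishes, so $u=0$. Consequently, for
$u,u'\in B(\tau)$, the equation $e^Lu=u'$ has the same meaning in $\G^*$ as for
the self-adjoint operator $e^L$.

The quantum dilogarithm (Faddeev 1995) is
\begin{equation}\label{psi}
\psi(z):=\exp\frac14\int_{\R+i0}
\frac{e^{-isz}}{\sinh(\pi s)\sinh(\hbar s)}\frac{ds}{s},
\qquad|\mathrm{Im}\,z|<\pi+\hbar.
\end{equation}
It has modulus one on the real line and satisfies
\begin{equation}\label{functional}
\psi(z+2i\hbar)(1+qe^z)=\psi(z).
\end{equation}
This equation continues $\psi$ holomorphically to the half-plane
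$\mathrm{Im}\,z<\pi+\hbar$. On every closed horizontal strip in that half-plane,
$|\psi(z)|\le Ce^{C|\mathrm{Re}\,z|}$. These standard facts follow,
respectively, from the symmetry $s\mapsto-\bar s$, from summing residues, and
from moving the contour off the real axis; the pole at $s=0$ contributes
$iz^2/4\hbar+\mathrm{const}$ to the exponent.

To a rotation assign the operator, acting in the variable $\xi_t$,
\[
(Ru)(\xi):=(4\pi\hbar)^{-1/2}\int e^{-i(2\xi\eta+\eta^2)/4\hbar}u(\eta)\,d\eta.
\]
To a flip assign Kashaev's operator
\[
T:=F\psi(Z),\qquad Z:=Q_x-P_x+P_y,\quad
(Fu)(\xi_x,\xi_y):=u(\xi_x-\xi_y,\xi_y).
\]
Both are unitary maps $B(\tau)\to B(\tau')$, the variables of $t',x',y'$ taking
the places of those of $t,x,y$. The operators $R$ and $F$ map $\G$ onto $\G$, so
they extend to $\G^*$. One has $R^{-1}Q_tR=P_t-Q_t$ and $R^{-1}P_tR=-Q_t$. Thus
$R^{-1}\mathbf tR$ is the pair (\ref{rot}). Likewise $F^{-1}\mathbf xF$ and
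$F^{-1}\mathbf yF$ are the pairs (\ref{monomial}).

The remaining factor $\psi(Z)$ is responsible for (\ref{theta}). One has
\[
w=qe^Z,\qquad [Z,P_x]=[Z,Q_x+P_y]=2i\hbar,
\]
and $Z$ commutes with the exponents of $x_1y_1$, $y_1x_2$, $y_2$. Formally,
therefore, every solution of (\ref{functional}) satisfies
$\psi(Z)D=x_2\psi(Z)$. The next lemma justifies calculations of this kind for
the function (\ref{psi}). Put $\psi_\varepsilon(z):=\psi(z)e^{-\varepsilon z^2}$
for $\varepsilon>0$.

\begin{lemma}\label{shift}
Let $u_j\in B(\tau)$ be finitely many vectors, and let $[Z,L_j]=i\kappa_j$ with
$\kappa_j<\pi+\hbar$. Then, in $\G^*$,
\[
\sum_je^{L_j}u_j=0\quad\Longrightarrow\quad
\sum_je^{L_j}\psi_\varepsilon(Z+i\kappa_j)u_j=0.
\]
\end{lemma}

\begin{proof}
The function $\psi_\varepsilon$ has Gaussian decay on closed horizontal strips
in $\mathrm{Im}\,z<\pi+\hbar$. Fourier inversion and a shift of contour give
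$\psi_\varepsilon(z)=\int\varphi(s)e^{isz}ds$ there, with
$\varphi(s)e^{-\kappa s}$ integrable for every $\kappa<\pi+\hbar$. Applying
$e^{isZ}$ to the hypothesis gives
$\sum_je^{L_j}e^{-\kappa_js}e^{isZ}u_j=0$. Evaluate this on an element of $\G$
and integrate against $\varphi(s)\,ds$.
\end{proof}

The regularization is removed by noting that, for real $\kappa$, the bounded
operators $e^{-\varepsilon(Z+i\kappa)^2}$ tend strongly to $1$ as
$\varepsilon\to0$.

\begin{proposition}\label{intertwine}
With $\mathbf x',\mathbf y'$ given by (\ref{flip}), one has $Tx'_k=x_kT$ on
$\G$, and $Ty'_k=y_kT$ on the domain $D\G$ of $D^{-1}$.
\end{proposition}

\begin{proof}
The operator $D$ is positive definite on $\G$, hence injective there. Let
$g\in\G$. Lemma~\ref{shift} with $\kappa_j=0$ shows that
$\psi(Z)e^Lg=e^L\psi(Z)g$ whenever $[Z,L]=0$. Next apply it to
$x_2^{-1}(x_2g)-g=0$, where the $\kappa_j$ are $-2\hbar$ and $0$. By
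(\ref{functional}),
\[
x_2\psi_\varepsilon(Z)g=\psi_\varepsilon(Z-2i\hbar)x_2g
=e^{-\varepsilon(Z-2i\hbar)^2}\psi(Z)(1+q^{-1}e^Z)x_2g.
\]
Since $(1+q^{-1}e^Z)x_2=D$, the limit is $x_2\psi(Z)g=\psi(Z)Dg$. These
identities say that $\psi(Z)$ intertwines (\ref{flip}) with (\ref{monomial}) on
the stated domains. It remains to apply $F$.
\end{proof}

\begin{proposition}\label{unitary}
For every $\hbar>0$, the product $U$ of the operators $R$ and $T$ along a closed
chain is a scalar. Hence these operators define a projective unitary
representation of $\mathfrak G$, and one of $M_\Sigma$ in $B(\tau)$.
\end{proposition}

\begin{proof}
Call a solution of (\ref{linear}) in $\G^*$ \emph{square integrable} if every
$v_p$ lies in $B(\tau)$. In the first two steps assume $\hbar<\pi$.

\emph{Step 1. The operator of a move takes square integrable solutions for
$\tau$ to square integrable solutions for $\tau'$.} For $R$ this follows from
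Lemma~\ref{persist}. For $T$, suppose that $u,u_j\in B(\tau)$, $[Z,L_j]=0$, and
\[
Du=\sum_je^{L_j}u_j.
\]
Both terms of $D$ have $\kappa=2\hbar<\pi+\hbar$, so Lemma~\ref{shift} gives
\[
x_2(1+qe^Z)\psi_\varepsilon(Z+2i\hbar)u=\sum_je^{L_j}\psi_\varepsilon(Z)u_j.
\]
The vector $\psi_\varepsilon(Z+2i\hbar)u$ is in the domain of $e^Z$. By
(\ref{functional}), the left side is therefore
$x_2e^{-\varepsilon(Z+2i\hbar)^2}\psi(Z)u$. Letting $\varepsilon\to0$ yields
\[
x_2\psi(Z)u=\sum_je^{L_j}\psi(Z)u_j.
\]
Apply this to the two equations (\ref{elim}). The vectors
$\tilde v_p:=\psi(Z)v_p$ satisfy
\[
\tilde v_b=x_2\tilde v_a+x_1y_1\tilde v_d,\qquad
\tilde v_c=y_2x_2^{-1}\tilde v_b+y_1\tilde v_d.
\]
The case $u=0$ shows that they also satisfy the equations of the other
triangles, and the first equation of (\ref{linear}) holds by linearity. So
$\tilde v$ solves the linear problem for $\tau'$ with the pairs
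(\ref{monomial}). Hence $Tv=F\tilde v$ solves it with the standard pairs.

\emph{Step 2. The operator $U$ is a scalar.} Take $g\in\G$ and a lift $(a,b,c)$
of a triangle $t$. Lemma~\ref{exist}, applied to the module $\G$, gives a square
integrable solution with $(v_a,v_b,v_c)=(0,t_1g,g)$. By Step~1, $Uv$ solves the
same problem, so $Ut_1g=t_1Ug$. The solution with $(v_a,v_b,v_c)=(g,t_2g,0)$
gives $Ut_2g=t_2Ug$. Since $\G$ is a core, $U^{-1}t_kU=t_k$ as self-adjoint
operators. Thus $U$ commutes with all $e^{isQ_t}$ and $e^{isP_t}$. The former
make it a multiplication operator, and the latter make the multiplier constant.

\emph{Step 3. The case $\hbar\ge\pi$.} Use $\xi_t/\sqrt\hbar$ as variables. Then
$R$, $F$ and $Z_0:=Z/\sqrt\hbar$ do not depend on $\hbar$. The only remaining
dependence is in $\psi(\sqrt\hbar Z_0)$, where
\[
\psi(\sqrt\hbar z)=\exp\frac14\int_{\R+i0}
\frac{e^{-isz}}{\sinh(\pi s/\sqrt\hbar)\sinh(\sqrt\hbar s)}\frac{ds}{s}.
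\]
This expression is invariant under $\hbar\mapsto\pi^2/\hbar$, which settles
$\hbar>\pi$. For real $z$ it is continuous in $\hbar$ and has modulus one. So
$U$ is strongly continuous in $\hbar$, which settles $\hbar=\pi$.

The last assertion is Lemma~\ref{formal} for unitary operators modulo scalars.
\end{proof}

\subsubsection{Compact representation}

Let $\omega=q^2$ be a primitive root of unity of order $N\ge2$, its square root
being chosen so that $q^N=(-1)^{N-1}$. Let $M(\tau)$ be the algebra generated by
a Weyl family $\check{\mathbf t}$ subject to $\check t_k^N=1$. It is a full
matrix algebra. Let $C(\tau)$ be the algebra of functions $S(\tau)\to M(\tau)$.

Consider a move from $\tau$ to $\tau'$ and a point $h\in S(\tau)$ with image
$h'\in S(\tau')$. Define $M_h\colon M(\tau')\to M(\tau)$ on generators by
(\ref{rot}), or by (\ref{flip}) with $D$ replaced by
\[
\check D:=\check x_2(1+\rho\check w)/\rho',\qquad
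\rho:=w(h)^{1/N},\quad\rho':=(1+\rho^N)^{1/N}.
\]
Here $\check w=\check x_2^{-1}\check x_1\check y_2$, and all roots are positive.
For a rotation $M_h$ is an isomorphism, because the choice of $q$ gives
$(q\check t_1^{-1}\check t_2)^N=1$. For a flip it is an isomorphism by the next
proposition, which uses the cyclic dilogarithm of Faddeev and Kashaev (1994).
Note that $(-\check w)^N=-1$.

\begin{proposition}\label{cyclic}
On the set $\zeta^N=-1$, the equation
$\Psi(\omega\zeta)(1-\rho\zeta)=\rho'\Psi(\zeta)$ has a nowhere vanishing
solution, unique up to a factor. The element
\[
T_h:=\check F\Psi(-\check w),\qquad
\check F:=\sum_{j,k=0}^{N-1}\omega^{-jk}\check y_1^j\check x_2^k,
\]
is invertible and satisfies
\[
T_hM_h(\check{\mathbf x}')=\check{\mathbf x}T_h,\qquad
T_hM_h(\check{\mathbf y}')=\check{\mathbf y}T_h.
\]
\end{proposition}

\begin{proof}
The recursion closes up because $\prod_\zeta(1-\rho\zeta)=(\rho')^N\ne0$. From
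$\check w\check x_2=\omega\check x_2\check w$ one gets
$\Psi(-\check w)\check D=\check x_2\Psi(-\check w)$. So $\check D$ is
invertible, and conjugation by $\Psi(-\check w)$ takes the new pairs to
(\ref{monomial}).

The element $\check F$ commutes with $\check x_2$ and $\check y_1$. Shifting a
summation index gives $\check F\check x_1\check y_1=\check x_1\check F$ and
$\check F\check y_2\check x_2^{-1}=\check y_2\check F$. Finally, $\check F$ acts
as $N\omega^{rs}$ on the joint eigenspace $\check y_1=\omega^r$,
$\check x_2=\omega^s$, so it is invertible.
\end{proof}

Assign to the move the homomorphism $C(\tau')\to C(\tau)$ which sends $\phi$ to
the function $h\mapsto M_h(\phi(h'))$. The representation $\mathfrak c$ of
$A(\tau)$ sends the generator $t_k$ to the function
\[
h\mapsto t_k^h:=t_k(h)^{1/N}\check t_k.
\]
The algebra of skew Laurent polynomials is a domain, finite over the central
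subalgebra generated by the $t_k^{\pm N}$. So every element of $A(\tau)$ has a
denominator in that subalgebra, and its image under $\mathfrak c$ is defined on
a dense open subset of $S(\tau)$. Poles do occur, for instance for
$(t_1^N-1)^{-1}$. In statements about $\mathfrak c$, functions that agree on a
dense open set are therefore identified.

\begin{proposition}\label{compact}
The homomorphisms $C(\tau')\to C(\tau)$ extend uniquely to a contravariant
functor on $\mathfrak G$, and $\mathfrak c$ is a natural transformation from $A$
to $C$.
\end{proposition}

\begin{proof}
One has $x_2^h+x_1^hy_2^h=D(h)^{1/N}\check D$, and this element is invertible.
It follows that, for either move, $M_h$ sends the Weyl family
$(\mathbf t^{h'})$ on $\tau'$ to the transform of $(\mathbf t^h)$ by (\ref{rot})
or (\ref{flip}). This is the naturality of $\mathfrak c$ on generators, which
suffices.

Along a closed chain $h$ returns to itself, by Proposition~\ref{classical}.
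Proposition~\ref{closed} with $K=M(\tau)$ shows that the composite of the maps
$M_h$ fixes every $t_k^h$. Hence it is the identity, and Lemma~\ref{formal}
applies.
\end{proof}

In particular, since $M(\tau)$ is a full matrix algebra, the matrices
implementing the moves of a closed chain multiply to a scalar.

\section*{Summary}

Kashaev's theorem has been proved for every punctured surface of negative Euler
characteristic. The group $M_\Sigma$ acts on $S(\tau)$ by rational symplectic
maps, and the reduction (\ref{reduction}) returns $\mathcal T_\Sigma$ with its
Weil--Petersson structure and its mapping class group action
(Propositions~\ref{classical}--\ref{moment}). The action deforms to the skew
field $A(\tau)$ (Proposition~\ref{algebra}). Quantum dilogarithms implement it
projectively in Hilbert space for all $\hbar>0$
(Propositions~\ref{intertwine},~\ref{unitary}), and at roots of unity of every
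order $N\ge2$ (Propositions~\ref{cyclic},~\ref{compact}). In each case the
relations come from the linear problem (\ref{linear}). The operator pentagon
identity, up to a phase, is a consequence, being the case of one particular
closed chain. As in the original theorem, the projective multipliers are not
computed.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Berenstein, A., Retakh, V. (2018). Noncommutative marked surfaces.
\emph{Adv. Math.} 328; arXiv:1510.02628.

Doliwa, A., Sergeev, S.M. (2014). The pentagon relation and incidence geometry.
\emph{J. Math. Phys.} 55; arXiv:1108.0944.

Faddeev, L.D. (1995). Discrete Heisenberg--Weyl group and modular group.
\emph{Lett. Math. Phys.} 34, 249--254.

Faddeev, L.D., Kashaev, R.M. (1994). Quantum dilogarithm.
\emph{Mod. Phys. Lett.} A9, 427--434.

Faddeev, L.D., Kashaev, R.M., Volkov, A.Yu. (2001). Strongly coupled quantum
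discrete Liouville theory I. \emph{Commun. Math. Phys.} 219, 199--219.

Fock, V.V., Goncharov, A.B. (2009). The quantum dilogarithm and representations
of quantum cluster varieties. \emph{Invent. Math.} 175, 223--286.

Garoufalidis, S., Yu, T. (2026). A relation between the Baseilhac--Benedetti and
the Bonahon--Liu--Wong--Yang invariants. arXiv:2601.03554.

Goncharov, A.B. (2007). Pentagon relation for the quantum dilogarithm and
quantized $\mathcal M_{0,5}^{\mathrm{cyc}}$. arXiv:0706.4054.

Goncharov, A.B., Kontsevich, M. (2021). Spectral description of non-commutative
local systems on surfaces and non-commutative cluster varieties.
arXiv:2108.04168.

Guo, R., Liu, X. (2009). Quantum Teichm\"uller space and Kashaev algebra.
arXiv:0905.0895.

Hatcher, A. (1991). On triangulations of surfaces.
\emph{Topology Appl.} 40, 189--194.

Ishibashi, T. (2025). Cyclic quantum Teichm\"uller theory. arXiv:2501.02316;
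correction, arXiv:2610.23572.

Kashaev, R.M. (1998). Quantization of Teichm\"uller spaces and the quantum
dilogarithm. \emph{Lett. Math. Phys.} 43, 105--115.

Kim, H.K. (2016). Ratio coordinates for higher Teichm\"uller spaces.
\emph{Math. Z.} 283; arXiv:1407.3074.

Penner, R.C. (1987). The decorated Teichm\"uller space of punctured surfaces.
\emph{Commun. Math. Phys.} 113, 299--339.

Penner, R.C. (1992). Weil--Petersson volumes.
\emph{J. Differential Geom.} 35, 559--608.

Sergeev, S.M. (2023). On pentagon equation, tetrahedron equation, evolution and
integrals of motion. arXiv:2303.17730.

Teschner, J. (2007). An analog of a modular functor from quantized
Teichm\"uller theory. In \emph{Handbook of Teichm\"uller Theory}, Vol.~I, EMS.

Woronowicz, S.L. (2000). Quantum exponential function.
\emph{Rev. Math. Phys.} 12, 873--920.

\endgroup

\end{document}
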